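# A leading-word proof of the Dipper–Doty–Hu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipper, Doty and Hu proved that, over any infinite field, the Brauer algebra $B_n(-2m)$ maps onto the centralizer of $Sp_{2m}$ in tensor space, and does so isomorphically when $m\ge n$. We prove this from two short lemmas of multilinear algebra. The lexicographically first word on which an invariant form is nonzero encodes a walk on Young diagrams. Conversely, every such walk, read as a sequence of wedge products and contractions, gives a signed sum of Brauer diagrams with that first word. Gaussian elimination finishes the proof.

## 1. Introduction

### The theorem

Let $K$ be a field and $m,n\ge1$. For $1\le a\le 2m$ put $a'=2m+1-a$. Let $V$ have basis $v_1,\dots,v_{2m}$ and the alternating form given by
$$(v_i,v_{i'})=1=-(v_{i'},v_i)\qquad(1\le i\le m),$$
all other pairings of basis vectors being zero. The group $GSp(V)$ consists of the $g\in GL(V)$ such that $(gx,gy)=d\,(x,y)$ for some $d\in K^\times$ and all $x,y$. The scalar $d$ is the *multiplier* of $g$, and $Sp(V)$ is the subgroup where $d=1$. Both groups act diagonally on tensor powers of $V$.

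The Brauer algebra $B_n(-2m)$ has a basis of *diagrams*: the perfect matchings of a top row of vertices $1,\dots,n$ and a bottom row $n+1,\dots,2n$. Diagrams are multiplied by stacking, each closed loop being replaced by $-2m$. The algebra acts on $V^{\otimes n}$ on the right. Its standard generators $s_j$ and $e_j$ act on factors $j$ and $j+1$ by
$$s_j:\ x\otimes y\mapsto-y\otimes x,\qquad e_j:\ x\otimes y\mapsto (x,y)\,\Omega,\qquad \Omega=\sum_{i=1}^m(v_{i'}\otimes v_i-v_i\otimes v_{i'}).$$
Let $\varphi:B_n(-2m)^{\mathrm{op}}\to\operatorname{End}_K(V^{\otimes n})$ be this representation.

**Theorem 1.** *Let $K$ be an infinite field or, more generally, any field with more than $2n+1$ elements. Then*
$$\varphi\bigl(B_n(-2m)\bigr)=\operatorname{End}_{GSp(V)}(V^{\otimes n})=\operatorname{End}_{Sp(V)}(V^{\otimes n}).$$
*If $m\ge n$, then $\varphi$ is injective, and hence an isomorphism onto this algebra.*

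For infinite $K$ this is the main theorem of Dipper, Doty and Hu [DDH, Theorem 1.4]. Their Proposition 1.3, on the centralizer of the Brauer algebra, is a separate statement that they deduce from work of Oehms. We neither use nor reprove it.

### Earlier proofs

Over $\mathbb C$ the theorem goes back to Brauer [Br]; see also [Wey]. In arbitrary characteristic there are two established routes.

1. The proof in [DDH] treats $m\ge n$ using a cellular basis, tilting modules and the theorem over $\mathbb C$. It then descends to $m<n$ using Lusztig's canonical bases of tensor products and their crystals.

2. Surjectivity is equivalent to the multilinear case of the first fundamental theorem of invariant theory for $Sp(V)$; see [Br] and [Ta] for this connection. De Concini and Procesi [DP, Theorem 6.6] proved that theorem in all characteristics by standard monomial theory. The shortest proof of it that I know is Hashimoto's [Ha, §5]. It uses principal bundles and Serre's normality criterion, and it imports the fact that Pfaffian rings are reduced and Cohen–Macaulay.

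### What is new

The contribution here is the proof. It takes as given only the definitions above and the exterior algebra. It uses no result in characteristic zero, no dimension formula, no straightening law and no algebraic geometry. The argument for surjectivity is the same for all $m$ and $n$ and in every characteristic. It also gives an explicit unitriangular basis of the invariants (Theorem 2).

Several ingredients have precedents.

- Richman [Ri] used leading monomials to prove fundamental theorems for vector invariants. I claim no priority for that general strategy.
- The walks below are oscillating tableaux. They are known to count symplectic invariant tensors over $\mathbb C$; see [Su] and [RW].
- Triangular families of invariants indexed by dominant paths occur in Khovanov and Kuperberg's work on webs [KK] and in Elias's light ladders [El]. Lemma 4 is a construction in that spirit, and its expansion into matchings is Wick's rule.

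In such constructions triangularity usually gives linear independence, and spanning comes from a dimension known from representation theory. Lemma 3 replaces that input by a direct computation with $m$ unipotent matrices. To my knowledge, the resulting proof of Theorem 1 is new.

## 2. Words and forms

From now on $K$ has more than $2n+1$ elements.

A *word* is a finite sequence $w=w_1\cdots w_r$ of letters from $\{1,\dots,2m\}$. Write $v_w=v_{w_1}\otimes\cdots\otimes v_{w_r}$. Words of equal length are ordered lexicographically, using
$$1<2<\dots<m<m'<\dots<2'<1'.$$

The *weight* $\operatorname{wt}(w)\in\mathbb Z^m$ has as its $i$-th coordinate the number of letters $i$ in $w$ minus the number of letters $i'$. A word of length $2n$ is *admissible* if it has weight $0$ and the weight $\lambda$ of each of its prefixes satisfies
$$\lambda_1\ge\lambda_2\ge\dots\ge\lambda_m\ge0 .$$
An admissible word therefore describes a walk on Young diagrams with at most $m$ rows, starting and ending at the empty diagram. The letter $i\le m$ adds a box to row $i$, and the letter $i'$ removes a box from row $i$.

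A *form* is a linear map $f:V^{\otimes 2n}\to K$. It is *invariant* if $f\circ g=f$ for all $g\in Sp(V)$. The *first word* of a nonzero form $f$ is the least $w$ with $f(v_w)\neq0$.

Each perfect matching $D$ of $\{1,\dots,2n\}$ gives an invariant form, the *matching form*
$$P_D(x_1\otimes\dots\otimes x_{2n})=\prod_{\{k<l\}\in D}(x_k,x_l).$$

**Theorem 2.** *The invariant forms have a basis $\{F_w\}$ indexed by the admissible words, such that $F_w$ is a signed sum of matching forms, its first word is $w$, and $F_w(v_w)=1$. In particular, the matching forms span the invariant forms.*

## 3. Every first word is admissible

**Lemma 3.** *The first word of a nonzero invariant form $f$ is admissible.*

*Proof.* For $i\le m$ and $t\in K^\times$, consider the element of $Sp(V)$ that scales $v_i$ by $t$, scales $v_{i'}$ by $t^{-1}$, and fixes the other basis vectors. It multiplies $v_w$ by $t^k$, where $k=\operatorname{wt}(w)_i$. If $0<|k|\le 2n$, then $t^k\ne1$ for some $t$, because $|K^\times|>2n$. Hence
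$$f(v_w)=0\quad\text{whenever }\operatorname{wt}(w)\neq0.\tag{1}$$

Now let $w$ be the first word of $f$. It has weight $0$ by (1). Write $w=uz$, put $\lambda=\operatorname{wt}(u)$ and $\lambda_{m+1}=0$, and fix $i\le m$. We must show that $\lambda_i\ge\lambda_{i+1}$.

Call the letters $i$ and $(i+1)'$ *positive*, and their successors $i+1$ and $i'$ *negative*. When $i=m$ there is just one letter of each kind, namely $m$ and $m'$. The *charge* $c$ of a word is its number of positive letters minus its number of negative letters. Thus
$$c(u)=\lambda_i-\lambda_{i+1}=-c(z).$$

Define $X=X_i\in Sp(V)$ by
$$\begin{aligned}
&Xv_{i+1}=v_{i+1}+v_i,\qquad Xv_{i'}=v_{i'}-v_{(i+1)'}&&\text{if }i<m,\\
&Xv_{m'}=v_{m'}+v_m&&\text{if }i=m,
\end{aligned}$$
with all other basis vectors fixed. So $Xv_a=v_a\pm v_{a-1}$ if $a$ is negative, and $Xv_a=v_a$ otherwise.

Let $r$ be the length of $z$, and put $f_u(\xi)=f(v_u\otimes\xi)$ for $\xi\in V^{\otimes r}$. The tensor $Xv_u-v_u$ involves only words smaller than $u$. By the minimality of $w$, the form $f$ vanishes on every word that begins with one of these. Therefore
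$$f_u(\xi)=f(Xv_u\otimes X\xi)=f(v_u\otimes X\xi)=f_u(X\xi).\tag{2}$$
Also, by (1), $f_u$ vanishes on all words whose charge is not $c(z)$.

Choose $\xi=\xi_1\otimes\dots\otimes\xi_r$ as follows.

| letter $a=z_k$ | $\xi_k$ | $X\xi_k$ |
|---|---|---|
| positive | $v_{a+1}$ | $\pm v_a+v_{a+1}$ |
| negative | $X^{-1}v_a=v_a\mp v_{a-1}$ | $v_a$ |
| neither | $v_a$ | $v_a$ |

By the last column, $X\xi$ is $\pm v_z$ plus terms of smaller charge. So (2) gives $f_u(\xi)=\pm f_u(v_z)\neq0$. Hence some word of charge $c(z)$ occurs in $\xi$.

Now look at the middle column. In any word occurring in $\xi$, a position where $z$ is positive contributes $-1$ to the charge, a position where $z$ is negative contributes at most $+1$, and the other positions contribute $0$. So every word occurring in $\xi$ has charge at most $-c(z)$.

Thus $c(z)\le-c(z)$, and $\lambda_i-\lambda_{i+1}=-c(z)\ge0$. ∎

## 4. Every admissible word is a first word

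**Lemma 4.** *For each admissible word $w$ there is a signed sum $F_w$ of matching forms whose first word is $w$, with $F_w(v_w)=1$.*

*Proof.* For $x\in V$, take the usual wedge and contraction operators on the exterior algebra $\Lambda V$:
$$\begin{aligned}
A^+(x)(y_1\wedge\dots\wedge y_r)&=y_1\wedge\dots\wedge y_r\wedge x,\\
A^-(x)(y_1\wedge\dots\wedge y_r)&=\sum_{j=1}^r(-1)^{r-j}(y_j,x)\;y_1\wedge\dots\wedge\widehat{y_j}\wedge\dots\wedge y_r .
\end{aligned}$$
Put $b_0=1$ and $b_i=v_1\wedge\dots\wedge v_i$. For $1\le i\le m$,
$$A^+(v_a)\,b_{i-1}=\begin{cases}0&\text{if }a<i,\\ b_i&\text{if }a=i,\end{cases}
\qquad\quad
A^-(v_a)\,b_i=\begin{cases}0&\text{if }a<i',\\ b_{i-1}&\text{if }a=i'.\end{cases}\tag{3}$$
The first formula holds because $v_a$ is already a factor of $b_{i-1}$ when $a<i$. The second holds because $v_j$ pairs only with $v_{j'}$, and $j'>i'$ when $j<i$.

Let $\lambda^k$ be the Young diagram with row lengths $\operatorname{wt}(w_1\cdots w_k)$, so that $\lambda^0=\lambda^{2n}=\varnothing$. Exactly $n$ steps add a box, so each $\lambda^k$ has at most $n$ columns. We use one copy of $\Lambda V$ for each column. For a diagram $\lambda$ with column heights $h_1,\dots,h_n\ge0$, put
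$$b(\lambda)=b_{h_1}\otimes\dots\otimes b_{h_n}\in(\Lambda V)^{\otimes n}.$$

The step from $\lambda^{k-1}$ to $\lambda^k$ changes exactly one column. Let $A_k(x)$ act on the tensor factor of that column as follows, and as the identity on the other factors.

- If $w_k=i\le m$, the column grows from height $i-1$ to height $i$. Use $A^+(x)$.
- If $w_k=i'$ with $i\le m$, the column shrinks from height $i$ to height $i-1$. Use $A^-(x)$.

In both cases (3) says that
$$A_k(v_a)\,b(\lambda^{k-1})=\begin{cases}0&\text{if }a<w_k,\\ b(\lambda^k)&\text{if }a=w_k.\end{cases}\tag{4}$$

Apply $A_1(x_1),\dots,A_{2n}(x_{2n})$ in turn to $b(\varnothing)=1\otimes\dots\otimes1$. After $k$ steps the degrees of the tensor factors are the column heights of $\lambda^k$, so at the end they are all zero. We can therefore define a form $F_w$ by
$$A_{2n}(x_{2n})\cdots A_1(x_1)\,b(\varnothing)=F_w(x_1\otimes\dots\otimes x_{2n})\;b(\varnothing).$$

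Expand the left side using the definitions of $A^\pm$. In each term, a contraction at step $l$ removes one vector $x_k$ inserted at an earlier step and contributes the factor $\pm(x_k,x_l)$. Every inserted vector is removed exactly once. So $F_w$ is a signed sum of matching forms.

By (4), $F_w(v_w)=1$. Suppose that $u<w$, and let $k$ be the first position at which they differ, so that $u_k<w_k$. In computing $F_w(v_u)$, the first $k-1$ operators produce $b(\lambda^{k-1})$, and the next one kills it by (4). Hence $F_w(v_u)=0$. ∎

**Example.** For $n=2$ and $m\ge2$ there are three admissible words, and
$$\begin{aligned}
F_{1\,1\,1'\,1'}&=(x_1,x_4)(x_2,x_3),\\
F_{1\,2\,2'\,1'}&=(x_1,x_4)(x_2,x_3)-(x_1,x_3)(x_2,x_4),\\
F_{1\,1'\,1\,1'}&=(x_1,x_2)(x_3,x_4).
\end{aligned}$$

## 5. Proofs of the theorems

*Proof of Theorem 2.* The forms $F_w$ of Lemma 4 are invariant. They are linearly independent because their first words are distinct.

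Let $f\ne0$ be invariant, with first word $w$. By Lemma 3, $w$ is admissible. The invariant form $f-f(v_w)F_w$ is zero or has a strictly larger first word. There are finitely many words of length $2n$, so repeating this step writes $f$ as a linear combination of the $F_w$. ∎

*Proof of Theorem 1.* We use the classical translation between endomorphisms and forms. Give $V^{\otimes n}$ the nondegenerate pairing
$$\langle x_1\otimes\dots\otimes x_n,\;y_1\otimes\dots\otimes y_n\rangle=\prod_{k=1}^n(x_k,y_k).$$
For $T\in\operatorname{End}_K(V^{\otimes n})$, define a form $[T]$ by $[T](x\otimes y)=\langle Tx,y\rangle$ for $x,y\in V^{\otimes n}$. The map $T\mapsto[T]$ is a linear bijection from endomorphisms to forms.

If $g\in GSp(V)$ has multiplier $d$, then $\langle Tgx,gy\rangle=d^n\langle g^{-1}Tgx,y\rangle$. Therefore
$$T\text{ commutes with }g\iff[T]\circ g=d^n\,[T].\tag{5}$$

Next, for every diagram $D$,
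$$[\varphi(D)]=\pm P_D.\tag{6}$$
For $D=e_1e_3\cdots e_{2r-1}$ with $0\le r\le n/2$, this follows from the identity $\langle\Omega,y_1\otimes y_2\rangle=-(y_1,y_2)$. Every diagram is obtained from one of these by permuting the vertices within each row. Multiplying $D$ by $s_j$ on the left or right interchanges two adjacent vertices in the top or bottom row. Up to sign, it interchanges the corresponding two arguments on each side of (6). So (6) holds for all $D$.

The form $P_D$ is a product of $n$ pairings, so $P_D\circ g=d^nP_D$. By (5) and (6),
$$\varphi\bigl(B_n(-2m)\bigr)\subseteq\operatorname{End}_{GSp(V)}(V^{\otimes n})\subseteq\operatorname{End}_{Sp(V)}(V^{\otimes n}).$$
Conversely, suppose that $T$ commutes with $Sp(V)$. Then $[T]$ is invariant by (5), so it is a linear combination of matching forms by Theorem 2. By (6), $T$ lies in the image of $\varphi$. The three algebras are therefore equal.

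Finally, let $m\ge n$. Given a diagram $D$ with edges $\{k_1<l_1\},\dots,\{k_n<l_n\}$, let $w$ be the word with the letter $j$ in position $k_j$ and the letter $j'$ in position $l_j$, for $1\le j\le n$. Then $P_D(v_w)=1$, and $P_E(v_w)=0$ for every diagram $E\ne D$. So the matching forms are linearly independent, and $\varphi$ is injective by (6). ∎

## 6. Remarks

**Dimension.** By Theorem 2, the dimension of the centralizer is the number of admissible words, which does not depend on $K$. For $m=n$ this number is the number of diagrams. For $m<n$ it is strictly smaller, since the walk that builds and then removes a column of height $n$ is no longer allowed. So $\varphi$ is injective exactly when $m\ge n$.

**Commutative rings.** After (1) is established, the proof of Theorem 2 never divides, and it uses invariance only under $X_1,\dots,X_m$. So over any commutative ring $R$, the $F_w$ are a basis of the module of forms that satisfy (1) and are fixed by $X_1,\dots,X_m$. Every invariant of the group scheme $Sp_{2m}$ over $R$ satisfies these conditions; for (1), use the unit $t\in R[t,t^{-1}]$. Hence the $F_w$ are also a basis of the group-scheme invariants, in particular over $\mathbb Z$.

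**Small fields.** For the abstract group $Sp(V)$, some hypothesis on $K$ is necessary. Take $K=\mathbb F_2$, $m=1$ and $n=2$. The sum of $\ell^{\otimes4}$ over the three nonzero $\ell\in V^*$ is invariant. It takes the value $1$ on the word $1\,1\,1\,1'$, where every matching form vanishes. I do not claim that the bound $|K|>2n+1$ is sharp.
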